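# On almost everywhere convergence and sets of divergence for spherical Fourier series of radial functions

Claude

*Autonomous unpublished manuscript*

We study the spherical partial sums of the Fourier series of $(a^2-|x|^2)_+^\beta$ on the torus of dimension $d\ge4$. They are known to converge almost everywhere when $\beta>-1/2$, and Kuratsubo and Nakai posed the range $-1<\beta\le-1/2$ as an open problem. We prove convergence almost everywhere for $\beta>-3/4$ in every dimension, and for each $\beta>-1$ once $d>36/(1+\beta)^2$. To do so we lower Novák's almost everywhere exponent for the spherical Dirichlet kernel from $d/2$ to $(d-1)/2+\min(1/4,6/\sqrt d)$. We also find the Hausdorff dimension of the set of divergence, for $\beta>-1/2$ in every dimension and for each $\beta>-1$ in large dimensions.

**Keywords: multiple Fourier series; Kuratsubo phenomenon; lattice points; theta functions; Diophantine approximation**

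## 1. Introduction

Consider the function on $\mathbb R^d$ given by
$$U(x)=\begin{cases}(a^2-|x|^2)^\beta&\text{if }|x|<a,\\0&\text{otherwise,}\end{cases}$$
where $d\ge4$, $a>0$ and $\beta>-1$, and let $u(x)=\sum_{m\in\mathbb Z^d}U(x+m)$. The case $\beta=0$ is the characteristic function of a ball. Writing $e(\xi)=e^{2\pi i\xi}$, the Fourier transform of $U$ is $A(|\xi|)$, where
$$A(\rho)=\Gamma(\beta+1)\pi^{-\beta}(a/\rho)^{d/2+\beta}J_{d/2+\beta}(2\pi a\rho)$$
(see Stein & Weiss 1971). Put $\kappa=(d+1)/2+\beta$. Splitting the Bessel function into Hankel functions gives, for large $\rho$,
$$A(\rho)=A_+(\rho)e(a\rho)+A_-(\rho)e(-a\rho),\qquad |A_\pm|\asymp\rho^{-\kappa},\quad A_\pm^{(j)}\ll\rho^{-\kappa-j}.\tag{1.1}$$
Our subject is the convergence of the spherical partial sums
$$S_\lambda(x)=\sum_{|m|\le\lambda}A(|m|)e(m\cdot x).$$

It helps to look first at the whole space, where the sum becomes an integral. For $x\ne0$ the Dirichlet kernel there satisfies
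$$\int_{|\xi|\le\lambda}e(\xi\cdot x)\,d\xi=(\lambda/|x|)^{d/2}J_{d/2}(2\pi\lambda|x|)\ll_x\lambda^{(d-1)/2}.$$
The decay of $A$ outweighs this for every $\beta>-1$, and the partial integrals converge away from the centre and the sphere $|x|=a$. On the torus the kernel is the lattice point sum
$$D(\lambda,x)=\sum_{|m|\le\lambda}e(m\cdot x),$$
whose size depends on the arithmetic nature of $x$.

We recall what is known. For the ball, Pinsky, Stanton & Trapa 1993 found divergence at the centre when $d\ge3$. Kuratsubo 2010 showed that for $d\ge5$ the series diverges at every rational point, although it converges almost everywhere. Kuratsubo & Nakai 2022 treated general $\beta$. For $d\ge5$ they proved divergence at rational points when $\beta\le(d-5)/2$, and for $d\ge4$ they proved convergence almost everywhere when $\beta>-1/2$. They state almost everywhere convergence for $d\ge4$ and $-1<\beta\le-1/2$ as an open problem (Remark 1.3 of the arXiv version).

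The value $-1/2$ corresponds to Novák's estimate
$$D(\lambda,x)\ll_x\lambda^{d/2}(\log\lambda)^{O(1)}\quad\text{for almost all }x\tag{1.2}$$
(see Novák 1968 and Novák 1972). To our knowledge the exponent $d/2$ has not since been lowered for any $d\ge4$. The whole-space case suggests that the true exponent is $(d-1)/2$.

**Definition 1.1.** *Let $E$ be the set of $x\in\mathbb T^d$ such that $|x-m|\notin\{0,a\}$ for all $m\in\mathbb Z^d$. Let $\omega(x)\in[1+1/d,\infty]$ be the supremum of those $w$ for which $|x-b/q|<q^{-w}$ has a solution $b\in\mathbb Z^d$ for infinitely many positive integers $q$.*

The series and the kernel are linked by the following lemma. A reduction of this kind is due to Kuratsubo & Nakai 2022; we give a short direct proof.

**Lemma 1.2.** *If $x\in E$ and $D(\lambda,x)=o(\lambda^\kappa)$, then $S_\lambda(x)\to u(x)$.*

At individual points we have the following dichotomy.

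**Theorem 1.3.** *Let $x\in E$.*

1. *If $\beta>-1/2$ and $d-5-2\beta<(d-2)/\omega(x)$, then $S_\lambda(x)\to u(x)$.*
2. *If $\beta>-1$ and $d-5-2\beta>(d-2)/\omega(x)$, then $S_\lambda(x)$ is unbounded.*

The estimate for $D$ behind Part 1 goes back to Novák. Part 2 needs a separate argument, because $A$ has zeros and large values of $D$ need not produce large partial sums.

**Theorem 1.4.** *Let $\beta<(d-5)/2$, and suppose that either $\beta>-1/2$ or $\beta\ge-1+8/\sqrt d$. Then the set of $x\in E$ at which $S_\lambda(x)$ does not converge to $u(x)$ has Hausdorff dimension*
$$\frac{(d+1)(d-5-2\beta)}{d-2}.$$

For the ball in dimension six, for instance, the series converges in $E$ where $\omega(x)<4$ and diverges where $\omega(x)>4$, and the set of divergence in $E$ has dimension $7/4$.

Our principal result concerns almost all points.

**Theorem 1.5.** *Let $d\ge4$ and $\theta_d=\min(1/4,\,6/\sqrt d)$. For almost all $x$ and every $\varepsilon>0$,*
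$$D(\lambda,x)\ll_{x,\varepsilon}\lambda^{(d-1)/2+\theta_d+\varepsilon}.$$
*Consequently $S_\lambda(x)\to u(x)$ almost everywhere whenever $\beta>-1+\theta_d$.*

This answers the question of Kuratsubo and Nakai for $-3/4<\beta\le-1/2$ in all dimensions, and for each fixed $\beta>-1$ in all but finitely many dimensions. The range $-1<\beta\le-1+\theta_d$ remains open.

The proofs use theta functions, and we collect the facts we need. Let $R$ be large, let $z=t+iR^{-2}$, and put
$$\vartheta(z,y)=\sum_{h\in\mathbb Z}e(h^2z+hy),\qquad\Theta(z,x)=\prod_{j=1}^d\vartheta(z,x_j).$$
We call $t$ the time, since $\Theta$ solves a periodic Schrödinger equation. If $\lambda\le R$ and $s=\lfloor\lambda^2\rfloor$, summing a geometric series gives
$$D(\lambda,x)=e^{2\pi s/R^2}\int_{-1/2}^{1/2}\Theta(z,x)K(t)e(-st)\,dt,\qquad K(t)=\frac1{1-e(z)},\tag{1.3}$$
where $K\ll|z|^{-1}$ and $K'\ll|z|^{-2}$. By Poisson summation,
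$$\vartheta(z,y)=(-2iz)^{-1/2}\sum_{m\in\mathbb Z}e\left(-\frac{(y-m)^2}{4z}\right).\tag{1.4}$$

Rational approximations to $t$ are described by the unimodular lattice
$$\Lambda_t=\{(h/R,\;R(ht-m)):h,m\in\mathbb Z\}.$$
Let $(q/R,R(qt-p))$ be a shortest nonzero vector, with $q=q(t)\ge1$, and let $\ell=\ell(t)$ be its length. Then $(p,q)=1$, $\ell<2$ and $q\le\ell R$. Expand $e(ph^2/q)$ in additive characters modulo $q$; the coefficients are normalised Gauss sums of modulus at most $\sqrt{2/q}$. Now apply (1.4) with $z-p/q$ in place of $z$. Since $\ell=qR|z-p/q|$, this gives
$$\vartheta(z,y)\ll(R/\ell)^{1/2}\sum_{l\in\mathbb Z}\exp\left(-\frac{\pi(qy-l)^2}{2\ell^2}\right)\ll(R/\ell)^{1/2}\exp\left(-\frac{\|qy\|^2}{\ell^2}\right).\tag{1.5}$$
Here and below $\|\cdot\|$ is the Euclidean distance to the nearest integer point.

We write $|L|$ for the covolume of a lattice $L$ in its span, with $|\{0\}|=1$. By Minkowski's second theorem, every lattice $L$ has a basis whose lengths have product $\ll|L|$, and every lattice $\Lambda$ satisfies
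$$\sum_{v\in\Lambda}e^{-c|v|^2}\ll\max_L|L|^{-1},\tag{1.6}$$
the maximum being over primitive sublattices. If $\Lambda$ is unimodular and $L$ is primitive, the vectors of the dual lattice orthogonal to $L$ form a lattice of covolume $|L|$. (See Cassels 1959.) We also use van der Corput's first and second derivative tests (see Titchmarsh 1986). Finally, Jarník 1931 proved that for $w\ge1+1/d$ the set of $x$ with $|x-b/q|<q^{-w}$ infinitely often has Hausdorff dimension $(d+1)/w$.

Implied constants may depend on $d$, $a$, $\beta$ and $\varepsilon$. The letter $c$ in an exponential denotes a positive constant which may change from line to line.

The paper is arranged as follows. Sections 2 and 3 prove Lemma 1.2 and Theorem 1.3. Taking absolute values in (1.3), as section 3 does, cannot improve (1.2), because $|\Theta|$ is typically of size $R^{d/2}$. In section 4 we therefore split the integral and remove the times close to rationals, and in section 5 we treat small times. For the remaining times we take moments in $x$. The coordinates of $x$ are independent, so these moments involve the $d$-th power of a one-dimensional correlation of theta functions. Section 6 bounds the fourth moment. Section 7 shows that a large correlation forces many linear relations between the denominators of approximations to the times, and completes the proof of Theorem 1.5. Section 8 proves Theorem 1.4.

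## 2. Proof of Lemma 1.2

Fix a smooth function $\Phi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We write the characteristic function of $\rho\le\lambda$ as $w_0+w_1+w_2$, where
$$w_0(\rho)=\Phi(4\rho/\lambda-1),\qquad w_1(\rho)=\Phi(\rho-\lambda)-w_0(\rho),$$
and split $S_\lambda(x)$ accordingly.

The part from $w_0$ is the convolution of $u$ with a Schwartz approximate identity. It tends to $u(x)$, since $u$ is integrable on the torus and continuous at $x$. The function $w_2A$ is supported in $[\lambda,\lambda+1]$ and has total variation $O(\lambda^{-\kappa})$. By partial summation and the hypothesis, its part tends to zero.

By Poisson summation the part from $w_1$ is $\sum_mF(|x-m|)$, where
$$F(y)=2\pi y^{1-d/2}\int w_1(\rho)A(\rho)\rho^{d/2}J_{d/2-1}(2\pi y\rho)\,d\rho.$$
For $y\ge\|x\|$ we split both Bessel functions as in (1.1). Then $F(y)$ is a sum of four integrals
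$$\int w_1(\rho)b(\rho)e((\pm a\pm y)\rho)\,d\rho,\qquad b^{(j)}(\rho)\ll_x\rho^{-1-\beta-j},$$
with bounds uniform in $y$. The function $w_1$ is bounded and supported in $[\lambda/4,\lambda+1]$, and each of its derivatives has bounded $L^1$ norm. Integrating by parts $d+1$ times gives
$$F(y)\ll_x\lambda^{-1-\beta}|y-a|^{-d-1}.$$
As $x\in E$, the sum over $m$ is $O_x(\lambda^{-1-\beta})$, which proves the lemma.

## 3. Convergence and divergence at individual points and proof of Theorem 1.3

Let $B_\mu$ be the set of $t\in[-1/2,1/2]$ with $\mu/2<\ell(t)\le\mu$. It is empty unless $1/R\le\mu<4$. Sums over $\mu$ will run through a geometric progression of ratio $2$. Put
$$Z_\mu(x)=\sum_{1\le q\le\mu R}\exp(-\|qx\|^2/\mu^2).$$
The times in $B_\mu$ belonging to a given $p/q$ with $p\ne0$ lie within $\mu/(qR)$ of it, and satisfy $|t|\gg|p|/q$. Summing (1.5) over $1\le|p|\le q$ and over $q$ gives
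$$\int_{B_\mu,\ p\ne0}|\Theta(z,x)|\frac{dt}{|z|}\ll(R/\mu)^{d/2-1}Z_\mu(x)\log R.\tag{3.1}$$

For the rest of this section $x\in E$ is fixed, constants may depend on it, and $\omega=\omega(x)$. Let
$$f(w)=(d-2)\left(1-\frac1{2w}\right).$$
We claim that
$$M(R):=\int_{-1/2}^{1/2}|\Theta(z,x)|\frac{dt}{|z|}\ll R^{d/2+\varepsilon}+R^{f(\omega)+\varepsilon}.\tag{3.2}$$
Where $p=0$ we have $q=1$, and (1.5) gives $\Theta\ll R^{d/2}$ because $\|x\|>0$. It therefore suffices to estimate (3.1). If $\omega=\infty$, the bounds $Z_\mu\le\mu R$ and $\mu\ge1/R$ are enough.

Otherwise take $w>\omega$, so that $\|qx\|\gg q^{1-w}$ for all $q\ge1$. Terms of $Z_\mu$ with $\|qx\|>\mu R^\varepsilon$ are negligible. The other $q$ are separated from one another, and from zero, by $\gg(\mu R^\varepsilon)^{-1/(w-1)}$. Their number is thus $\ll R^{1+O(\varepsilon)}\mu^{w/(w-1)}$, and there are none unless $\mu\gg R^{-1+1/w-O(\varepsilon)}$. The resulting bound for (3.1) is a power of $\mu$, so it is largest at an end of this range. The two ends give $R^{d/2+O(\varepsilon)}$ and $R^{f(w)+O(\varepsilon)}$. Letting $w\to\omega$ proves (3.2).

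The hypotheses of Part 1 say that $d/2<\kappa$ and $f(\omega)<\kappa$. Part 1 therefore follows from (1.3), (3.2) and Lemma 1.2.

In Part 2 we have $f(\omega)>\kappa$. Choose $1<w<\omega$ with $f(w)>\kappa$ and $f(w)>f(\omega)-1/4$. Take a large $q$ with $|x-b/q|<q^{-w}$, and put $R=c_1q^w$ for a small constant $c_1>0$. Let $W\ge0$ be a nonzero smooth function supported in $[1,2]$. The function
$$\varphi(\rho)=W(\rho/R)\,e\left(\frac{\rho^2}{4q}-a\rho\right)A_+(\rho)^{-1}$$
has total variation $O(R^{\kappa+2}/q)$. If $S_\lambda(x)$ were bounded, partial summation would give
$$\Sigma_0+\Sigma_1=\sum_m\varphi(|m|)A(|m|)e(m\cdot x)\ll R^{\kappa+2}/q.\tag{3.3}$$
Here
$$\Sigma_0=\sum_mW(|m|/R)\,e\left(\frac{|m|^2}{4q}+m\cdot x\right),$$
and $\Sigma_1$ is the same sum with the additional factor $e(-2a|m|)A_-(|m|)/A_+(|m|)$.

The function $e(h^2/4q)$ has period $2q$ in $h$. Completing the square shows that all its finite Fourier coefficients have the same modulus, which must be $(2q)^{-1/2}$. By Poisson summation,
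$$\Sigma_0=R^d\sum_{l\in\mathbb Z^d}\gamma_l\,\widehat W\left(R\left(\frac l{2q}-x\right)\right),\qquad|\gamma_l|=(2q)^{-d/2},$$
where $\widehat W$ is the transform of $W(|\cdot|)$ on $\mathbb R^d$. Since $c_1$ is small and $R/q\to\infty$, the term $l=2b$ dominates. Hence $|\Sigma_0|\gg R^dq^{-d/2}$.

For the other sum we have
$$\Sigma_1=\int_{-1/2}^{1/2}\Theta(z,x)\,k\left(t-\frac1{4q}\right)dt,$$
where
$$k(t)=\sum_\nu W\left(\frac{\sqrt\nu}R\right)\frac{A_-(\sqrt\nu)}{A_+(\sqrt\nu)}\,e^{2\pi\nu/R^2}e(-2a\sqrt\nu-\nu t).$$
The second derivative test gives $k(t)\ll R^{3/2}$. Poisson summation and repeated integration by parts show that $k(t)$ is smaller than any power of $R$ when $\|t\|\ge C/R$, for a suitable constant $C$. In the rest of the integral $|z|\asymp1/q$, so
$$\Sigma_1\ll R^{3/2}q^{-1}M(R)+1.$$
Multiplying (3.3) by $q/R^2$ and using (3.2), we obtain
$$R^{f(w)}\ll R^\kappa+R^{(d-1)/2+\varepsilon}+R^{f(\omega)-1/2+\varepsilon}.$$
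Since $\kappa>(d-1)/2$, this is false for large $q$ by the choice of $w$. This proves Part 2.

## 4. Bounding the contribution from times close to rationals

Fix $c_0>0$ and let $\Omega=\{x\in\mathbb T^d:\|x\|\ge c_0\}$; constants may now depend on $c_0$. Let $R$ be a large power of $2$. An asterisk will denote the maximum of the modulus over $R/2\le\lambda\le R$. Put
$$\eta=R^{-1/(d+1)},\qquad T_0=N_0/R,$$
where $N_0=2$ in section 6 and $N_0=1/\eta$ in sections 7 and 8.

Let $\chi(t)=\Phi(|t|-1)$. We divide the integral in (1.3) into three parts:

- $I_0$ has the weight $\chi(t/T_0)$;
- $I_1$ has the weight $1-\chi(t/T_0)$ and is restricted to $\ell(t)\le\eta$;
- $I_2$ has the weight $1-\chi(t/T_0)$ and is restricted to $\ell(t)>\eta$.

Thus
$$D^*\ll I_0^*+I_1^*+I_2^*.\tag{4.1}$$
From now on $\mu$ runs through the numbers $2^j\eta$.

If $|t|\ge2/R$ then $p\ne0$, since otherwise $\ell(t)\ge2$. For $T\le|t|\le2T$ and a given $q$ there are then $O(qT)$ possible values of $p$, each confining $t$ to an interval of length $4/(qR)$. Hence
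$$\operatorname{meas}\{t:T\le|t|\le2T,\ q(t)=q\}\ll T/R\qquad(T\ge2/R).\tag{4.2}$$
Also, (3.1) gives
$$I_1^*(x)\ll\log R\sum_{\mu\le\eta}(R/\mu)^{d/2-1}Z_\mu(x).\tag{4.3}$$
Since $\int_{\mathbb T^d}Z_\mu\,dx\ll R\mu^{d+1}$, it follows that
$$\|I_1^*\|_{L^1}\ll R^{d/2}\eta^{d/2+2}\log R\ll R^{(d-1)/2}.\tag{4.4}$$

We will also need correlations of the terms of $Z_\mu$. Majorising $\exp(-\|y\|^2/\mu^2)$ by a periodised Gaussian and expanding in a Fourier series, we find
$$\int_0^1\prod_{i=1}^k\exp\left(-\frac{\|q_iy\|^2}{\mu^2}\right)dy\ll\mu^k\sum_{\substack{v\in\mathbb Z^k\\v\cdot\mathbf q=0}}e^{-\mu^2|v|^2},\qquad\mathbf q=(q_1,\dots,q_k).\tag{4.5}$$
For $k=3$, let $v_{\mathbf q}$ be a shortest nonzero integer vector orthogonal to $\mathbf q$, and let $\mathbf q'$ be the primitive vector in the direction of $\mathbf q$. The lattice in (4.5) has covolume $|\mathbf q'|$, so by (1.6) the right side is
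$$\ll\mu^3+\mu^2/|v_{\mathbf q}|+\mu/|\mathbf q'|.$$
We raise this to the power $d$ and sum over $q_i\le\mu R$. Each value of $v_{\mathbf q}$ occurs at most $(\mu R)^2$ times, and each value of $\mathbf q'$ at most $\mu R$ times. As $d>3$, the sums over these vectors converge, and
$$\int_{\mathbb T^d}Z_\mu^3\,dx\ll\sum_{j=1}^3(R\mu^{d+1})^j\ll R\mu^{d+1}\qquad(\mu\le\eta).\tag{4.6}$$

## 5. Bounding the contribution from small times

We divide $I_0$ into pieces $J_T$ with weights $\chi_T(t)=\chi(t/T)-\chi(2t/T)$, where $T=2^{-j}T_0\ge R^{-3/2}$ and $j\ge0$. What remains is supported in $|t|\ll R^{-3/2}$, and by (1.4) is negligible on $\Omega$. Put $N=RT$. By (1.4),
$$J_T=\sum_{m\in\mathbb Z^d}F(|x-m|^2),\qquad F(Y)=\int\chi_T(t)K(t)(-2iz)^{-d/2}e\left(-\frac Y{4z}-st\right)dt.$$
Write $1/(4z)=\tau-i\upsilon$. On the support of $\chi_T$,
$$|\tau|\asymp T^{-1},\qquad|\tau'|\asymp T^{-2},\qquad|\tau''|\asymp T^{-3},\qquad\upsilon\asymp N^{-2}.$$

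The phase in $F$ is $-st-Y\tau$, with $s\asymp R^2$. The remaining factor has supremum and total variation $O(T^{-1-d/2}e^{-cY/N^2})$. If $Y$ is at most a small multiple of $N^2$, the first derivative of the phase has modulus $\gg R^2$. Otherwise the second derivative has modulus $\gg R^2/T$. In both cases van der Corput's tests give
$$F(Y)\ll R^{(d-1)/2}N^{-(d+1)/2}e^{-cY/N^2}.\tag{5.1}$$
In particular
$$J_T^*\ll R^{(d-1)/2}\quad\text{on }\Omega\qquad(N\le2).\tag{5.2}$$

Now suppose that $2<N\le1/\eta$, and let $n<d/2$ be even. By periodicity,
$$\int_{\mathbb T^d}|J_T|^ndx\ll\int_{\mathbb R^d}|J_T|^ne^{-\pi|x|^2}dx=\sum_{\mathbf m}V(\mathbf m).$$
Here $\mathbf m=(m_1,\dots,m_n)$, and $V(\mathbf m)$ is the integral against $e^{-\pi|x|^2}$ of the product of the $F(|x-m_i|^2)$, half of them conjugated. By (5.1),
$$V(\mathbf m)\ll T^{-nd/2}R^{-n/2}e^{-c|\mathbf m|^2/N^2}.\tag{5.3}$$

A second bound comes from integrating in $x$ first. Conjugation changes the sign of $\tau$, so the integral in $x$ has the form
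$$\int_{\mathbb R^d}e^{-P(x)}e(-\tau_0|x|^2+2\xi\cdot x)\,dx$$
up to a factor of modulus one, where
$$\tau_0=\sum\tau_i,\qquad\xi=\sum\tau_im_i,\qquad P(x)=\pi|x|^2+2\pi\sum\upsilon_i|x-m_i|^2.$$
Completing the square, $P(x)=\alpha|x-x_0|^2+P(x_0)$ with $\alpha\asymp1$ and $P(x_0)\gg|x_0|^2+|\mathbf m|^2/N^2$. The Gaussian integral is therefore
$$\ll(1+|\tau_0|)^{-d/2}\exp\left(-\frac{c|\xi-\tau_0x_0|^2}{1+\tau_0^2}-P(x_0)\right)\ll\left(1+\Big|\sum\tau_i(1,m_i)\Big|\right)^{-d/2}e^{-c|\mathbf m|^2/N^2}.$$

Let $r$ be the rank of the vectors $(1,m_i)\in\mathbb Z^{d+1}$. Change variables from $t_i$ to $\tau_i$, so that $dt_i/T\asymp T\,d\tau_i$. The integral over $r$ variables belonging to independent vectors is $O(1)$, because $r<d/2$ and the Gram determinant is a positive integer. Each other $\tau_i$ has a range of length $O(1/T)$. Hence
$$V(\mathbf m)\ll T^{-nd/2}T^re^{-c|\mathbf m|^2/N^2}.\tag{5.4}$$

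A vector in the span of $r$ given independent vectors is determined by $r$ suitable coordinates. So for $Y\ge1$ there are $O(Y^{dr+r(n-r)})$ tuples of rank $r$ with $|\mathbf m|\le Y$. We use (5.3) for $r\le n/2$ and (5.4) for $r>n/2$. Since $N^{d+1}\le R$, we get
$$\int_{\mathbb T^d}|J_T|^ndx\ll\left(\frac RN\right)^{nd/2}N^{n^2/4}\left(\frac{N^{d+1}}R\right)^{n/2}=R^{n(d-1)/2}N^{n(n+2)/4}.$$
Summing over the at most $R^2$ values of $s$ gives
$$\|J_T^*\|_{L^n}\ll R^{(d-1)/2+2/n+(n+2)/(4d)}\qquad(2<N\le1/\eta).\tag{5.5}$$

## 6. Bounding the contribution from the remaining times by a fourth moment

The part $I_2$ is a sum of $O(\log^2R)$ integrals of the form
$$J(s,x)=\int_B\Theta(z,x)k(t)e(-st)\,dt,\qquad B=B_\mu\cap\{T\le|t|\le2T\},$$
where $T\ge T_0$, $\mu\ge2\eta$, and $k\ll1/T$ is independent of $s$ and $x$. For even $n$ define
$$G(\mathbf t)=R^{-n/2}\int_0^1\prod_{j=1}^n\vartheta(t_j+iR^{-2},y)\,dy=R^{-n/2}\sum_{h\in\mathcal H}e\Big(\sum_jt_jh_j^2\Big)e^{-2\pi|h|^2/R^2},$$
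where $\mathcal H=\{h\in\mathbb Z^n:\sum h_j=0\}$.

As a function of real $s$, $J$ has spectrum in $[-2T,2T]$, so $\sup_s|J|^n\ll T\int|J|^nds$. We evaluate this integral by Plancherel's theorem, noting that conjugating $\Theta$ changes the sign of $t$, and then integrate over $x$. The integral over $x$ factors by coordinates, and we obtain
$$\int_{\mathbb T^d}(J^*)^ndx\ll R^{nd/2}\big\langle|G|^d\big\rangle.\tag{6.1}$$
Here $\langle\cdot\rangle$ denotes $T^{1-n}$ times the integral in $t_1,\dots,t_{n-1}$ over the set where $t_1+\dots+t_n=0$ and all $t_j\in B$.

For the rest of this section $n=4$ and $N_0=2$. We first show that
$$\big\langle|G|^2\big\rangle\ll R^{-1+\varepsilon}.\tag{6.2}$$
This amounts to counting parallelograms near a conic, in the spirit of Zygmund 1974. Majorise the characteristic function of $[-2T,2T]^3$ by a product of Fejér kernels whose Fourier transform is $O(T^3)$ and is supported in $[-1/T,1/T]^3$. Let $R_1=R^{1+\varepsilon}$. Apart from a negligible error, the left side of (6.2) is then $\ll R^{-4}\mathcal N$. Here $\mathcal N$ counts the pairs $h,h'\in\mathcal H$ of length at most $R_1$ for which the four numbers $Q_j=h_j^2-h_j'^2$ differ by $O(R)$.

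Put $P_j=(h_j-h_j',\,h_j+h_j')$, and let $(b_j,c_j)=P_j+P_4$ for $j=1,2,3$. These six integers determine $h$ and $h'$. Write $\Delta_{jk}=b_jc_k+b_kc_j$. Since $\sum P_j=0$, we have
$$\Delta_{12}=Q_3+Q_4-Q_1-Q_2\ll R,$$
and likewise $\Delta_{13},\Delta_{23}\ll R$.

Discarding the zero solution, we may assume by symmetry that $b_1\ne0$ is the largest of the six integers in modulus. The identity
$$2c_1b_2b_3=b_2\Delta_{13}+b_3\Delta_{12}-b_1\Delta_{23}$$
gives $c_1b_2b_3\ll R|b_1|$. For given $b_1$ there are thus $O(R_1|b_1|\log^2R)$ triples $(c_1,b_2,b_3)$, including those with a zero entry. The bounds on $\Delta_{12}$ and $\Delta_{13}$ then leave $O(R_1^2/b_1^2)$ choices of $(c_2,c_3)$. Summing over $b_1$ gives $\mathcal N\ll R_1^3\log^3R$, which proves (6.2).

To pass from the second power to the $d$-th we must control large values of $G$. Let $q_j=q(t_j)$, and let $H$ be the largest numerator or denominator of the reduced fractions $q_2/q_1$ and $q_3/q_1$. By (1.5) and the case $k=2$ of (4.5),
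$$G\ll\mu^{-2}\left(\mu^2+\frac\mu H\right)=1+\frac1{\mu H}.$$
It follows that $|G|^d\ll|G|^2+(\mu H)^{-d}$.

Given $t_1$, at most $Y^4$ pairs $(q_2,q_3)$ have $H\le Y$. By (4.2) the normalised measure of the set where $H\le Y$ is therefore $O(Y^4R^{-2})$. Summing over dyadic $Y\ll R$, and using $d\ge4$ and $\mu^{-d}\le R$, we find
$$\big\langle(\mu H)^{-d}\big\rangle\ll\mu^{-d}R^{-2}\log R\le R^{-1}\log R.$$
Together with (6.1) and (6.2) this gives
$$\|I_2^*\|_{L^4}\ll R^{d/2-1/4+\varepsilon}.\tag{6.3}$$

Now combine (4.1), (4.4), (5.2) and (6.3). By Chebyshev's inequality, the set of $x\in\Omega$ with $D^*>R^{d/2-1/4+2\varepsilon}$ has measure $O(R^{-\varepsilon})$, which is summable over powers of $2$. Since $c_0$ is arbitrary, the Borel–Cantelli lemma gives the bound of Theorem 1.5 with $1/4$ in place of $\theta_d$.

## 7. Higher moments and completion of the proof of Theorem 1.5

We may now assume that $d\ge256$. Take $N_0=1/\eta$, and let $n$ be the even integer with $\sqrt{d/2}\le n<\sqrt{d/2}+2$. Then $12\le n\le d/8$, and
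$$\delta:=\frac2n+\frac{4(n-2)}d\le\frac{4\sqrt2}{\sqrt d}.\tag{7.1}$$

Let $\Lambda=\Lambda_{t_1}\oplus\dots\oplus\Lambda_{t_n}$. Its elements are the pairs
$$(\xi,\zeta)=(h/R,\;R(\mathbf th-m)),\qquad h,m\in\mathbb Z^n,$$
where $\mathbf th=(t_jh_j)_j$. We call such an element a *relation* if $\sum h_j=0$. Our first aim is to find a lattice $L$ of relations with
$$\operatorname{rank}L\ge n-1,\qquad|G(\mathbf t)|^2\ll|L|^{-1}.\tag{7.2}$$
We start from a bound for a theta series by a sum over a symplectic lattice, as in Götze 2004 and Buterus, Götze, Hille & Margulis 2022.

By Weyl differencing,
$$|G|^2=R^{-n}\sum_{g\in\mathcal H}e^{-\pi|g|^2/R^2}\sum_{v\in\mathcal H+g/2}e(2\,\mathbf tg\cdot v)\,e^{-4\pi|v|^2/R^2}.$$
Let $\mathbf 1=(1,\dots,1)$ and let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. The dual lattice of $\mathcal H$ is $\Pi\mathbb Z^n$. Poisson summation in $v$, with $h=2g$, gives
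$$|G|^2\ll R^{-1}\sum_{h\in\mathcal H}\ \sum_{m\in\mathbb Z^n/\mathbb Z\mathbf 1}\exp\left(-\frac\pi4\left(|\xi|^2+|\Pi\zeta|^2\right)\right).$$
Choose the representatives $m$ so that $\zeta\cdot\mathbf 1\ll R$. Let $\Psi$ be the linear map which multiplies the component of $\xi$ along $\mathbf 1$ by $R$, divides that of $\zeta$ by $R$, and fixes $\Pi\xi$ and $\Pi\zeta$. For each term of the sum,
$$|\Psi(\xi,\zeta)|^2=|\xi|^2+|\Pi\zeta|^2+O(1).$$
By (1.6) there is therefore a primitive sublattice $L_1\subseteq\Lambda$ with
$$|G|^2\ll\frac1{R\,|\Psi L_1|}.$$

The lattice $\Lambda$ is self-dual for the symplectic form $\xi\cdot\zeta'-\zeta\cdot\xi'$, and $\Psi$ preserves this form. So the symplectic complement of $\Psi L_1$ in $\Psi\Lambda$ has the same covolume and complementary rank. We may thus assume that $\operatorname{rank}L_1\ge n$.

Let $L$ be the lattice of relations in $L_1$; it has rank at least $n-1$. On the hyperplane $\xi\cdot\mathbf 1=0$ the map $\Psi$ contracts only one direction, so $|\Psi L|\ge|L|/R$. If an element of $\Lambda$ is not a relation, its image under $\Psi$ lies at distance $|\sum h_j|/\sqrt n\ge1/\sqrt n$ from that hyperplane. Hence $|\Psi L_1|\gg|\Psi L|\ge|L|/R$, and (7.2) follows.

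Next we remove the dependent variable $t_n$. Let $L'$ consist of the elements of $L$ whose component in $\Lambda_{t_n}$ is zero. Its rank $r$ is at least $n-3$. Every sublattice of $\Lambda_{t_n}$ has covolume at least $\eta$, since $\ell(t_n)>\eta$. Thus $|L|\ge\eta|L'|$, and
$$|G|^d\ll\eta^{-d/2}\,|L'|^{-2n}\,|L'|^{-\sigma},\qquad\sigma=\frac d2-2n.\tag{7.3}$$

For $j<n$ choose a reduced basis of $\Lambda_{t_j}$, depending only on $t_j$, whose first member is the shortest vector chosen in section 1. These bases define an isomorphism
$$\Gamma=\Gamma_{t_1}\oplus\dots\oplus\Gamma_{t_{n-1}}:(\mathbb Z^2)^{n-1}\to\Lambda_{t_1}\oplus\dots\oplus\Lambda_{t_{n-1}},\qquad|\Gamma v|\gg\eta|v|.$$
Take a basis $\Gamma v_1,\dots,\Gamma v_r$ of $L'$ whose lengths have product $\ll|L'|$. Then
$$|L'|^{-2n}\ll\eta^{-2nr}\prod_{k=1}^r|v_k|^{-2n}.\tag{7.4}$$
The last product is summable over all $r$-tuples of nonzero vectors in $\mathbb Z^{2n-2}$. So we may fix the lattice $C$ generated by the $v_k$. We claim that, uniformly in $C$,
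$$T^{1-n}\int|\Gamma C|^{-\sigma}\,dt_1\cdots dt_{n-1}\ll\eta^{\sigma r},\tag{7.5}$$
where the integral is over those points of $B^{n-1}$ for which $\Gamma C$ consists of relations.

Let $C_j\subseteq\mathbb Z^2$ be the set of $j$-th components of those elements of $C$ whose later components vanish, and let $r_j$ be its rank. Then
$$\sum_jr_j=r,\qquad|\Gamma C|\ge\prod_j|\Gamma_{t_j}C_j|.$$
We integrate in the order $t_{n-1},\dots,t_1$. At the step for $t_j$ we use only the relations supported in the first $j$ components. It suffices to show that, for fixed $t_1,\dots,t_{j-1}$, the integral of $T^{-1}|\Gamma_{t_j}C_j|^{-\sigma}$ over the admissible $t_j$ is $O(\eta^{\sigma r_j})$. This is clear if $r_j=0$. For the other cases note that $R^{-1}\le\eta^{2\sigma}$.

If $r_j=2$, the covolume is at least $1$, and $C_j$ contains a nonzero multiple of $(1,0)$. The corresponding relation determines $q(t_j)$ from the earlier times. By (4.2) the integral is $O(R^{-1})$, as required.

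If $r_j=1$, then $\Gamma_{t_j}C_j$ is generated by a nonzero vector $(h/R,R(ht_j-m))$. The corresponding relation determines the integer $h$ from the earlier times. The covolume is at least $\max(\eta,R|ht_j-m|)$, and we sum over the possible $m$.

- If $m=0$ then $h\ne0$, and the contribution is $\ll(RT)^{-\sigma}\le\eta^\sigma$, because $T\ge T_0$.
- If $|h|T\le1/4$, the terms with $m\ne0$ contribute $O(R^{-\sigma})$.
- If $|h|T>1/4$, then $ht_j$ runs over intervals of length $\gg1$. By periodicity the sum over $m$ contributes
$$\ll\int_{-\infty}^\infty\max(\eta,R|y|)^{-\sigma}dy\ll\eta^{1-\sigma}R^{-1}\le\eta^\sigma.$$

This proves (7.5). Since $\sigma\ge2n$, the estimates (7.3)–(7.5) give
$$\big\langle|G|^d\big\rangle\ll\eta^{-d/2}\sum_{r=n-3}^{2n-2}\eta^{(\sigma-2n)r}\ll\eta^{dn/2-2d-4n^2+12n}\le R^{n(\delta-1/2)}.$$
By (6.1), $\|J^*\|_{L^n}\ll R^{(d-1)/2+\delta}$. The bounds (5.2) and (5.5) are no larger, so
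$$\|I_0^*\|_{L^n(\Omega)}+\|I_2^*\|_{L^n}\ll R^{(d-1)/2+\delta+\varepsilon}.\tag{7.6}$$

Using (4.4) and the Borel–Cantelli lemma as before, we obtain $D(\lambda,x)\ll_x\lambda^{(d-1)/2+\delta+\varepsilon}$ almost everywhere. Since $\delta<6/\sqrt d$, this and section 6 prove the first assertion of Theorem 1.5. The second follows from Lemma 1.2, because $\kappa=(d-1)/2+1+\beta$.

## 8. The size of the set of divergence and proof of Theorem 1.4

Let $w_0=(d-2)/(d-5-2\beta)$, which exceeds $1+1/d$. We must show that the dimension is $(d+1)/w_0$.

By Theorem 1.3 the series diverges at every $x\in E$ with $\omega(x)>w_0$. The exponent $\omega$ is invariant under rational translations, and $E$ contains a ball. Jarník's theorem therefore gives the lower bound. If $\beta>-1/2$, the series converges to $u(x)$ wherever $\omega(x)<w_0$, and Jarník's theorem gives the upper bound too.

It remains to prove the upper bound when $\theta=1+\beta$ satisfies $8/\sqrt d\le\theta\le1/2$. Then $d\ge256$, so section 7 applies. The required codimension is
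$$\gamma=d-\frac{d+1}{w_0}=\frac{(d+1)(1+2\theta)}{d-2}-1\le2\theta+\frac6{d-2}\le3\theta.$$
We claim that
$$\operatorname{meas}\{x\in\Omega:D^*(x)>R^{\kappa-\varepsilon}\}\ll R^{-\gamma+O(\varepsilon)}.\tag{8.1}$$

By (7.1) we have $\delta\le\theta/\sqrt2$. As $n\ge12$, this gives $n(\theta-\delta)\ge3\theta\ge\gamma$. So (7.6) and Chebyshev's inequality deal with $I_0$ and $I_2$.

For $I_1$, put $\mu_0=R^{-(1+2\theta)/(d-2)}$, so that $R\mu_0^{d+1}=R^{-\gamma}$. By (4.3), if $I_1^*(x)\gg R^{\kappa-\varepsilon}$ then for some $\mu$ with $1/R\le\mu\le\eta$ we have
$$Z_\mu(x)\ge R^{-2\varepsilon}(\mu/\mu_0)^{d/2-1}.\tag{8.2}$$
If $\mu\le\mu_0$, this forces $\|qx\|\le\mu R^\varepsilon$ for some $q\le\mu R$. Such $x$ form a set of measure $O(R^{-\gamma+d\varepsilon})$. If $\mu>\mu_0$, then by (4.6) the set where (8.2) holds has measure
$$\ll R^{1+6\varepsilon}\mu^{d+1}(\mu/\mu_0)^{3-3d/2}=R^{-\gamma+6\varepsilon}(\mu/\mu_0)^{4-d/2}\le R^{-\gamma+6\varepsilon}.$$
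This proves (8.1).

Finally we turn (8.1) into a covering. Suppose that $\|x\|\ge2c_0$, and that $P=D(\lambda,\cdot)$ satisfies $|P(x)|>2R^{\kappa-\varepsilon}$ for some $R/2\le\lambda\le R$. Let $y\in\mathbb R^d$ maximise
$$|P(y)|\,(1+R|y-x|)^{-d/\varepsilon}.$$
Then $|P(y)|\ge|P(x)|$, and $|y-x|\ll R^{\varepsilon-1}$ because $P\ll R^d$. Moreover
$$|P(y')|\le|P(y)|\,(1+R|y'-y|)^{d/\varepsilon}\quad\text{for all }y'.$$
The function $P$ is unchanged by convolution with $R^d\psi(R\,\cdot)$, where $\psi$ is a fixed Schwartz function with $\widehat\psi=1$ on the unit ball. Hence $|\nabla P|\ll R|P(y)|$ within distance $1/R$ of $y$. For large $R$ it follows that a ball about $y$ of radius $c_\varepsilon/R$ lies in the set in (8.1), where $c_\varepsilon>0$ is a constant.

A maximal disjoint family of such balls in $\mathbb T^d$ has $O(R^{d-\gamma+O(\varepsilon)})$ members. The concentric balls of radius $O(R^{\varepsilon-1})$ cover all the points $x$ under consideration. The set of $x$ which are covered for infinitely many $R$ therefore has Hausdorff dimension at most $d-\gamma+O(\varepsilon)$. By Lemma 1.2 this set contains every $x\in E$ with $\|x\|\ge2c_0$ at which $S_\lambda(x)$ fails to converge to $u(x)$. Letting $\varepsilon$ and then $c_0$ tend to zero proves Theorem 1.4.

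## References

Buterus, P., Götze, F., Hille, T. & Margulis, G. 2022, Distribution of values of quadratic forms at integral points, *Invent. Math.* **227**, 857–961.

Cassels, J. W. S. 1959, *An introduction to the geometry of numbers*, Springer.

Götze, F. 2004, Lattice point problems and values of quadratic forms, *Invent. Math.* **157**, 195–226.

Jarník, V. 1931, Über die simultanen diophantischen Approximationen, *Math. Z.* **33**, 505–543.

Kuratsubo, S. 2010, On pointwise convergence of Fourier series of the indicator function of $d$ dimensional ball, *J. Fourier Anal. Appl.* **16**, 52–59.

Kuratsubo, S. & Nakai, E. 2022, Multiple Fourier series and lattice point problems, *J. Funct. Anal.* **282**, 109272; arXiv:2011.06178.

Novák, B. 1968, On lattice points with weight in high-dimensional ellipsoids, *Acta Arith.* **14**, 371–397.

Novák, B. 1972, Über Gitterpunkte in mehrdimensionalen Ellipsoiden, *Czechoslovak Math. J.* **22**, 495–507.

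Pinsky, M. A., Stanton, N. K. & Trapa, P. E. 1993, Fourier series of radial functions in several variables, *J. Funct. Anal.* **116**, 111–132.

Stein, E. M. & Weiss, G. 1971, *Introduction to Fourier analysis on Euclidean spaces*, Princeton University Press.

Titchmarsh, E. C. 1986, *The theory of the Riemann zeta-function*, 2nd edition, Oxford University Press.

Zygmund, A. 1974, On Fourier coefficients and transforms of functions of two variables, *Studia Math.* **50**, 189–201.
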